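# A short proof of the residual-graph theorem for the Maker–Breaker domination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gledel, Iršič and Klavžar related the Maker–Breaker domination numbers of a graph to those of its residual graph, exactly when Staller starts and to within one when Dominator starts. We prove their theorem from a single local lemma about a pendant path. The proof gives an exact formula in both cases, and their formulas for trees and cycles follow as corollaries.

## 1. Introduction

In the Maker–Breaker domination game [2], Dominator and Staller alternately take free vertices of a finite simple graph $G$. Dominator wins once his vertices dominate $G$. Let $d(G)=\gamma_{\rm MB}(G)$ be the least number of his moves within which he can force a win when he starts. Let $s(G)=\gamma'_{\rm MB}(G)$ be the same number when Staller starts. The value is $\infty$ if he cannot force a win, and $\infty\pm k=\infty$ for every integer $k$. Both values are $0$ for the empty graph.

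A *pendant pair* consists of a leaf $x$ and its neighbour $y$, where $y$ has degree at most $2$. A *residual graph* of $G$ is obtained by deleting pendant pairs, one after another, until none remains. The main structural theorem of Gledel, Iršič and Klavžar is the following.

**Theorem 1** ([1, Theorem 4.4]). *Let $R$ be a residual graph of $G$, and let $h=(|V(G)|-|V(R)|)/2$. Then*
$$s(G)=h+s(R),\qquad h+d(R)-1\le d(G)\le h+d(R).$$

The difficult part is the lower bound on $d(G)$. Attaching a pendant pair need not increase $d$, since $d(K_1)=d(P_3)=1$. One must show that Dominator saves at most one move in total, however many pairs are attached.

### Previous work

The proof in [1] first constructs a strategy for Staller, with a prescribed last move, on trees with a perfect matching. It then splits into cases according to Dominator's opening. If he opens outside $R$, Staller clears the branches off the path from that vertex to $R$. She then plays along the path, with further cases according to the remaining branches and his replies. Trees and cycles are treated in [1] by additional strategy arguments.

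Duchêne, Gledel, Parreau and Renault [2] had shown that deleting a pendant pair preserves the winner, and had classified the residual trees. Bujtás and Dokyeesun [3] later studied the effect of such deletions on the number of moves *Staller* needs to win. Bagdas, Clemens, Hamann and Mogge [4] gave an inductive proof of the Dominator-start formula for paths and cycles, extended to their powers and to biased games. I know of no proof of Theorem 1 other than the original one.

### What is new

We give a shorter proof of a stronger statement. Write $G|u$ for $G$ with the vertex $u$ declared already dominated. Either player may still take $u$.

**Theorem 2.** *Let $R$ be obtained from $G$ by successively deleting any number $h\ge 0$ of pendant pairs. Let $B$ be the set of vertices of $R$ adjacent in $G$ to a deleted vertex. Then*
$$s(G)=h+s(R),\qquad d(G)=h+\min\big(\{d(R)\}\cup\{s(R|u):u\in B\}\big).$$

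The exact formula for $d(G)$ appears to be new. It shows that $d(G)$ depends only on $R$, $B$ and $h$, and not on the shape of the deleted forest.

The pairing and forcing moves used below are standard and occur in [1, 2]. The games $G|u$ and the inequalities (1) below also occur in [1]. The new step is Lemma 3(c): *with one move, Staller cancels the benefit of an already dominated vertex in a pendant pair.* This lets us delete one pair at a time, so the auxiliary tree strategy and the analysis along a path are no longer needed. No result from the literature is assumed.

## 2. Conventions

From now on a graph may have some *marked* vertices, which can be taken but need not be dominated. Thus $G|u$ is $G$ with $u$ marked as well. Both vertices of a pendant pair are required to be unmarked. We prove Theorem 2 in this generality.

We allow either player to pass, and count a pass by Dominator as one of his moves. This changes neither $d$ nor $s$, by the usual argument. A player whose strategy uses passes can follow it in an imagined play. Whenever it prescribes a pass, or a vertex that this player already holds, the player takes any free vertex in the real play. The opponent's vertices are the same in both plays, and the player's real vertices include the imagined ones, so the real result is at least as good. (If the real board fills up, finish the imagined play with the opponent passing.)

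A player can therefore follow a strategy on a subgraph, reading outside moves as passes. A player can also ignore an extra vertex that he or she holds, passing if the strategy asks for it. In particular, for every vertex $u$,
$$d(G)\le s(G),\qquad d(G)\le 1+s(G|u). \tag{1}$$
For the first inequality, Staller opens with a pass. For the second, Dominator opens at $u$ and follows his strategy for $G|u$.

## 3. The proof

**Lemma 3.** *Let $x,y$ be a pendant pair of $G$ with leaf $x$, let $z$ be the other neighbour of $y$, and put $G'=G-\{x,y\}$. Then*

- (a) $s(G)=1+s(G')$;
- (b) $d(G)=1+\min\{d(G'),\,s(G'|z)\}$;
- (c) $s(G|u)\ge d(G)$ *for* $u\in\{x,y\}$.

If $y$ has no other neighbour, read $G'|z$ as $G'$, and read "takes $z$" below as "passes".

**Proof.** *Upper bounds in (a) and (b).* Dominator plays optimally on $G'$, except that if Staller takes one of $x,y$, he takes the other. If he finishes on $G'$ before this happens, he takes $x$ or $y$ on his next move. Hence $s(G)\le 1+s(G')$ and $d(G)\le 1+d(G')$. He can also open at $y$, which dominates $x,y,z$. This gives $d(G)\le 1+s(G'|z)$.

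*Lower bounds in (a) and (b).* If $x$ and $y$ are both free at Staller's first turn, she takes $y$. Dominator must take $x$, since otherwise she takes it and wins. This exchange costs him one move, changes nothing on $G'$, and returns the turn to her. It proves $s(G)\ge 1+s(G')$. It also shows that he needs at least $1+d(G')$ moves in all if he opens in $G'$ or with a pass.

Suppose instead that he opens at $x$ or $y$. These two vertices dominate nothing in $G'$ except possibly $z$, so he must still win on $G'|z$ with Staller starting. He then needs at least $1+s(G'|z)$ moves in all.

*Part (c).* On $G|u$, Staller first takes $z$. Now Dominator can dominate either of $x,y$ only by taking $x$ or $y$, which dominates both. One of the two is unmarked, so he must do this, and the mark on $u$ is useless. He is therefore the first player on $G$, with Staller holding the extra vertex $z$. So he needs at least $d(G)$ moves. ∎

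**Proof of Theorem 2.** The formula for $s$ follows by applying (a) $h$ times.

For $d$ we use induction on $h$. If $h=0$, then $R=G$ and $B=\varnothing$. Suppose that
$$d(G)=h+\min\big(\{d(R)\}\cup\{s(R|u):u\in B\}\big),$$
and delete one more pendant pair $x,y$ from $R$ to obtain $R'$. With $z$ as in the lemma, the new set of attachment vertices is $B'=(B\setminus\{x,y\})\cup\{z\}$.

By (c), the terms with $u\in\{x,y\}$ can be dropped from the minimum. By (a), each remaining term $s(R|u)$ equals $1+s(R'|u)$. By (b), $d(R)=1+\min\{d(R'),s(R'|z)\}$. Therefore
$$d(G)=h+1+\min\big(\{d(R')\}\cup\{s(R'|u):u\in B'\}\big).$$
If $z$ does not exist, omit it from $B'$. The extra term $s(R')$ is then redundant by (1). ∎

**Proof of Theorem 1.** By (1), the minimum in Theorem 2 lies between $d(R)-1$ and $d(R)$. ∎

We also obtain the equality case. When $d(R)$ is finite, the lower bound in Theorem 1 is attained if and only if $s(R|u)=d(R)-1$ for some $u\in B$.

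## 4. Trees and cycles

The graphs in the next two statements have no marked vertices.

**Corollary 4** ([1, Theorem 4.5]). *Let $T$ be a tree on $n\ge2$ vertices with residual graph $R$. Then*
$$d(T)=\begin{cases} n/2 & \text{if $T$ has a perfect matching},\\ (n-1)/2 & \text{if } R\cong K_1,\\ (n-k+1)/2 & \text{if } R\cong K_{1,k},\ k\ge3,\\ \infty&\text{otherwise.}\end{cases}$$
*Moreover, $s(T)=n/2$ if $T$ has a perfect matching, and $s(T)=\infty$ otherwise.*

The one-vertex tree has $d=1$ and $s=\infty$, so it must be excluded from the formula for $d$.

**Proof.** Call a vertex together with two adjacent unmarked leaves a *cherry*. If a cherry is entirely free on Staller's turn, she wins by taking its centre and then a free leaf of it.

The graph $R$ is empty or is a tree without a pendant pair. We apply Theorem 2 with $h=(n-|V(R)|)/2$.

- If $R$ is empty, then $d(T)=s(T)=h=n/2$.
- If $R$ is a single vertex $u$, then $B=\{u\}$, $s(R|u)=0$ and $s(R)=\infty$. So $d(T)=h=(n-1)/2$ and $s(T)=\infty$.
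- If $R$ is a star $K_{1,k}$ with $k\ge1$, then $k\ge3$ and $d(R)=1$. Both $R$ and every $R|u$ contain a cherry. So $d(T)=h+1=(n-k+1)/2$ and $s(T)=\infty$.
- Otherwise, the second and penultimate vertices of a longest path in $R$ are distinct. Each has degree at least $3$ and at most one non-leaf neighbour, so $R$ has two disjoint cherries. Any opening by Dominator leaves one of them free. Hence $d(R)=s(R)=\infty$, and $d(T)=s(T)=\infty$ by Theorem 1.

Finally, a perfect matching must use the edge of any pendant pair. So $T$ has a perfect matching if and only if $R$ does, which happens only in the first case. ∎

**Corollary 5** ([1, Theorem 5.1]). *For $n\ge3$, we have $d(C_n)=s(C_n)=\lfloor n/2\rfloor$.*

**Proof.** Theorem 2 gives $s(P_{2k})=k$ for $k\ge0$. Suppose Staller starts on $C_n$. If $n$ is even, Dominator plays on a spanning path. If $n$ is odd, he answers her first vertex with a neighbour of it. The undominated vertices then form a free path $P_{n-3}$, on which he continues. In both cases $s(C_n)\le\lfloor n/2\rfloor$.

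For the lower bound, let $Q$ be the path $P_{n-1}$ with both ends marked. Every opening vertex of Dominator on $C_n$ leaves the game on $Q$, so $d(C_n)=1+s(Q)$. Let $P$ be the path $P_{n+1}$ with one end marked. Lemma 3(b), applied at the unmarked end, gives $d(P)\le1+s(Q)$. We can delete $\lfloor n/2\rfloor$ successive pendant pairs from that end, so Theorem 2 gives $d(P)\ge\lfloor n/2\rfloor$. Together with (1), this yields
$$\lfloor n/2\rfloor\le d(P)\le d(C_n)\le s(C_n)\le\lfloor n/2\rfloor. \qquad ∎$$
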